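# Secure Communication over Degraded and Fading Broadcast Channels under Arbitrary Secrecy Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** A source sends any number of messages to $K$ ordered receivers over parallel degraded subchannels. Any number of wire-tappers listen, and each may be stronger than a given receiver on some subchannels and weaker on others. The complete capacity-equivocation region is determined in single-letter form. It describes the message rates together with the equivocation of every set of messages at every receiver and every wire-tapper. The secrecy capacity region follows for an arbitrary list of secrecy requirements, including secrecy outside a bounded range of any width. Gaussian inputs are shown to be optimal on Gaussian subchannels. This gives the region for fading channels with many users, both when the source knows the wire-tappers' gains and, for long coherence times, when it does not. For slow fading with no channel state information at the source, the largest expected secure rate is found, together with the optimal power allocation for Rayleigh fading.

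## I. Introduction

A wireless transmission reaches many nodes, and a node that is entitled to one message may have to be kept ignorant of another. Wyner [2] and Csiszár and Körner [3] solved the case of one confidential message and one wire-tapper. Liang and Poor [1] found the secrecy capacity of parallel channels, and of the fading channel when the source knows both gains. They justified this knowledge by regarding the wire-tapper as another user of the network. That view raises two questions. What is possible with many users and many messages? And how much must the source know about the wire-tappers?

Later work answered these questions for particular patterns of secrecy. For one receiver, Gopala, Lai and El Gamal [4] removed the knowledge of the wire-tapper's gain when the coherence time is long. Liu, Prabhakaran and Vishwanath [5] allowed several wire-tappers on parallel Gaussian channels. Several messages for one receiver were treated in [6], [7]. For degraded receivers and one wire-tapper weaker than all of them, the region is known under joint secrecy [8], [9] and under individual secrecy [10].

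When the receivers are themselves the wire-tappers, the region is known if each message is hidden from all weaker receivers [11], or from all receivers at least two levels weaker [12]. As far as we know, it was open for a gap of three or more levels. For slow fading without channel state information (CSI) at the source, layered schemes were proposed in [13], [14]. Recent work on statistical CSI optimizes within Gaussian inputs [15].

In this paper, we solve all of these patterns at once. Each subchannel is degraded and the legitimate receivers keep the same order on all subchannels. The wire-tappers may occupy any position on each subchannel. Theorem 1 gives the rates and all equivocations that can be achieved simultaneously. The converse uses auxiliary variables of the type introduced in [3]. The new point is to build the $k$-th one from the past of receiver $k+1$ and the future of receiver $k$. No wire-tapper's output appears in it, so one choice serves every secrecy constraint. The code combines superposition [16] with hashing [17], inverted at the encoder as in [18].

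We then apply the result to fading channels. Theorem 2 extends the fading results of [1], [4], [5] to any number of ordered receivers, messages and wire-tappers. Theorem 3 treats slow fading without CSI. Its expression was obtained in [14] as a secret-key rate achievable with feedback. We show that it is achievable for messages without feedback, and that no code without feedback exceeds it.

Boldface letters denote sequences, $[x]^+=\max(x,0)$, and logarithms are to base 2. Section II states the result for parallel channels and Section III proves it. Section IV treats fading channels, and Section V gives examples.

## II. Parallel Degraded Broadcast Channel

There are $L$ independent memoryless subchannels. Subchannel $l$ has an input $X_l$, a cost $c_l(X_l)\ge0$, and outputs $V_{l0},\dots,V_{lJ}$. The output $V_{l0}$ is constant, and each output is a degraded version of the next. The alphabets are standard Borel, and we assume that $I(X_l;V_{lJ})<\infty$ for every input of finite expected cost.

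A *terminal* is a vector $t\in\{0,\dots,J\}^L$. It observes $V_t=(V_{1t_1},\dots,V_{Lt_L})$. The *receivers* are terminals
$$r_1\le r_2\le\dots\le r_K\qquad\text{(componentwise).}$$
Receiver $k$ observes $Y_k=(Y_{1k},\dots,Y_{Lk})$, and $Y_0$ is constant. Every terminal, whether or not it is a receiver, is a possible wire-tapper.

The messages $W_1,\dots,W_M$ are independent and uniform. Message $m$ has a *level* $d(m)\in\{1,\dots,K\}$. Let $W^k$ denote the messages of level at most $k$. A code of length $n$ consists of a stochastic encoder and, for each $k$, a decoder of $W^k$ from $\mathbf Y_k$. For a set $S$ of messages, write $R(S)=\sum_{m\in S}R_m$. Let $S_{\le b}$ and $S_{>b}$ be the parts of $S$ of level at most $b$ and above $b$. Let $\mathcal M$ be the set of all messages.

A nonnegative tuple $(R,\Delta,P)$ is *achievable* if there is a sequence of codes with $n\to\infty$ such that:

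- the message rates tend to $R_m$ and the error probabilities tend to zero;
- the expected total cost per channel use is asymptotically at most $P$;
- for every set $S$ and every terminal $t$,
$$\liminf_{n}\tfrac1n H(W_S|\mathbf V_t)\ge\Delta(S,t).$$

The set of achievable tuples is the *capacity-equivocation region*. It is closed, by a diagonal argument.

For each $l$, consider a Markov chain
$$U_{l1}\to U_{l2}\to\dots\to U_{lK}=X_l\to(V_{l0},\dots,V_{lJ}),\tag{1}$$
with $U_{l0}$ constant. For $0\le b\le K$, define
$$e_l(j,b)=\sum_{k=1}^b\Big[I(U_{lk};Y_{lk}|U_{l,k-1})-I(U_{lk};V_{lj}|U_{l,k-1})\Big]^+,\qquad E(t,b)=\sum_{l=1}^L e_l(t_l,b).\tag{2}$$

**Theorem 1.** *The capacity-equivocation region is the closure of the set of tuples for which there are chains (1) with $\sum_l\mathrm E\,c_l(X_l)\le P$ and*
$$R(\mathcal M_{\le b})\le E(0,b)\qquad\text{for all } b,\tag{3}$$
$$\Delta(S,t)\le\min_{0\le b\le K}\big[E(t,b)+R(S_{>b})\big]\qquad\text{for all } S,\ t.\tag{4}$$

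**Corollary 1.** *Let $\mathcal F$ be any list of pairs $(S,t)$, and require $I(W_S;\mathbf V_t)\to0$ for each pair. The secrecy capacity region is the closure of the set of $(R,P)$ for which there are chains (1) that satisfy the cost constraint, (3), and*
$$R(S_{\le b})\le E(t,b)\qquad\text{for all }(S,t)\in\mathcal F\text{ and all } b.\tag{5}$$
*The region is the same if only $\frac1nI(W_S;\mathbf V_t)\to0$ is required.*

Both statements are proved in Section III.

**Remark 1.** Once the rates and the chains are chosen, one code attains (4) for all $S$ and $t$. Knowledge of the wire-tappers therefore serves only to choose the rates and the chains.

**Remark 2.** For finite alphabets the region is computable. For $k<K$ one may take $U_{lk}=(U_{l,k-1},U'_{lk})$, where $U'_{lk}$ has at most $|\mathcal X_l|+JK$ values. To see this, apply the support lemma [21] for $k=1,2,\dots$ in turn. For each value of $U_{l,k-1}$, preserve the conditional law of $X_l$ and the conditional entropies of the outputs given $U_{li}$, $k\le i<K$.

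## III. Proof of Theorem 1

Error probabilities and equivocations depend only on the marginal channel to each terminal. We may thus take the subchannels to be physically degraded and replace $V_{lj}$ by $(V_{l0},\dots,V_{lj})$. A weaker output is then a function of a stronger one, and the $k$-th term of $e_l(j,b)$ equals $I(U_{lk};Y_{lk}|V_{lj},U_{l,k-1})$.

We number the $nL$ subchannel uses by one index $i$ and call them letters. Three elementary facts will be used. In each, the variables $B$, $B'$, $B_k$ are independent of the channel outputs given the input.

First, if $B'$ is a function of $B$, then for outputs $V,V'$ of one letter,
$$I(X;V'|V,B)\le I(X;V'|V,B'),\tag{6}$$
because the right side equals $I(B,X;V'|V,B')$.

Second, for terminals $t\le t'$, the chain rule and memorylessness give
$$I(\mathbf X;\mathbf V_{t'}|\mathbf V_t,B)=\sum_i I\big(X_i;V_{t',i}\,\big|\,V_{t,i},B,\mathbf V_{t'}^{<i},\mathbf V_t^{>i}\big).\tag{7}$$

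Third, if $B_0\to\dots\to B_b\to X$ is a Markov chain and $Z$ is any output, then
$$\sum_{k=1}^b I(B_k;Y_k|Z,B_{k-1})=\sum_{k=0}^{b-1}I(X;Y_{k+1}|Y_k,Z,B_k)-I(X;Y_b|Z,B_b).\tag{8}$$
Indeed, the $k$-th term on the left is $I(X;Y_k|Z,B_{k-1})-I(X;Y_k|Z,B_k)$, and we collect the terms with the same $B_k$. This identity holds for single letters and for sequences.

### A. Converse

**Lemma 1.** *Given a code of finite cost, let $U_{0,i}$ be constant, let $U_{K,i}=X_i$, and let*
$$U_{k,i}=\big(W^k,\ \mathbf Y_{k+1}^{<i},\ \mathbf Y_k^{>i}\big),\qquad 1\le k<K.$$
*These variables form a chain (1) for each letter. For all $t$ and $b$,*
$$H(W^b|\mathbf V_t)\le\sum_i\sum_{k=1}^b I(U_{k,i};Y_{k,i}|V_{t,i},U_{k-1,i})+\sum_{k=1}^bH(W^k|\mathbf Y_k).\tag{9}$$

*Proof.* For $k+1<K$, the variable $U_{k,i}$ is a function of $U_{k+1,i}$. All these variables are independent of the outputs of letter $i$ given $X_i$. This gives (1).

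The case $b=0$ is trivial. For $b\ge1$, let $\mathbf Z$ be the observation of the terminal $\min(t,r_b)$. It is a function of $\mathbf V_t$ and also of $\mathbf Y_b$. By the chain rule,
$$H(W^b|\mathbf V_t)\le H(W^b|\mathbf Z)\le\sum_{k=1}^b I(W^k;\mathbf Y_k|\mathbf Z,W^{k-1})+\sum_{k=1}^bH(W^k|\mathbf Y_k).$$
By (8), the first sum on the right equals
$$\sum_{k=0}^{b-1}I(\mathbf X;\mathbf Y_{k+1}|\mathbf Y_k,\mathbf Z,W^k)-I(\mathbf X;\mathbf Y_b|\mathbf Z,W^b).\tag{10}$$

The pair $(\mathbf Y_k,\mathbf Z)$ is the observation of a terminal, so (7) applies to each positive term of (10). In its $i$-th summand, the conditioning on messages and other letters determines $U_{k,i}$. Hence (6) gives
$$I(\mathbf X;\mathbf Y_{k+1}|\mathbf Y_k,\mathbf Z,W^k)\le\sum_iI(X_i;Y_{k+1,i}|Y_{k,i},Z_i,U_{k,i}).$$

In the negative term, the corresponding conditioning is $(W^b,\mathbf Y_b^{<i},\mathbf Z^{>i})$. For $b<K$ this is a function of $U_{b,i}$, so (6) now acts in the opposite direction:
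$$I(\mathbf X;\mathbf Y_b|\mathbf Z,W^b)\ge\sum_iI(X_i;Y_{b,i}|Z_i,U_{b,i}).$$
For $b=K$ this holds because the right side is zero.

Substitute both bounds in (10) and apply (8) to each letter. The result is
$$\sum_i\sum_{k\le b}I(U_{k,i};Y_{k,i}|Z_i,U_{k-1,i}).$$
If $V_{t,i}$ is weaker than $Y_{k,i}$, then $Z_i=V_{t,i}$. Otherwise the term vanishes with either of them as the condition. This proves (9). ∎

By Fano's inequality, the last sum in (9) is $o(n)$. For each subchannel, choose one of its $n$ letters uniformly at random, and include its index in $U_{lk}$ for $1\le k<K$. The terms with $k\ge2$ then equal their averages over the letters, and the term with $k=1$ is at least its average. We obtain chains (1), with the cost of the code, such that
$$H(W^b|\mathbf V_t)\le nE(t,b)+o(n)\qquad\text{for all } t,b.$$
The case $t=0$ gives (3) up to a vanishing term. Since
$$H(W_S|\mathbf V_t)\le H(W^b|\mathbf V_t)+H(W_{S_{>b}}),$$
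so does (4). Lowering the rates and equivocations by vanishing amounts, and stopping at zero, removes these terms. This proves the converse.

### B. A layered code for one subchannel

We drop the index $l$ and write $A^k=(A_1,\dots,A_k)$.

**Lemma 2.** *Fix a chain (1) of finite cost and $\epsilon>0$. For all large $n$, there is a map from independent uniform binary strings $A_1,\dots,A_K$ to an input of length $n$, with expected cost at most $n(\mathrm E\,c(X)+\epsilon)$, such that for all $k,j,b$,*
$$H(A^k|\mathbf Y_k)\le n\epsilon,\qquad H(A^b|\mathbf V_j)\ge n\big(e(j,b)-\epsilon\big).$$

*Proof.* Put $I_k=I(U_k;Y_k|U_{k-1})$ and let $A_k$ have $\lfloor n[I_k-\epsilon]^+\rfloor$ bits. Draw a superposition codebook $\mathcal C$, in which the word $\mathbf u_k(a^k)$ is generated from $\mathbf u_{k-1}(a^{k-1})$ letter by letter according to $p(u_k|u_{k-1})$. Send $\mathbf u_K(A^K)$. Under successive decoding, the error probability averaged over $\mathcal C$ tends to zero [16]. Hence $H(A^k|\mathbf Y_k,\mathcal C)=o(n)$.

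For an output $V$, define
$$\delta_k(V)=nI(X;V|U_k)-I(\mathbf X;\mathbf V|A^k,\mathcal C).$$
If $V$ is weaker than $V'$, then
$$\delta_k(V')-\delta_k(V)=nI(X;V'|V,U_k)-I(\mathbf X;\mathbf V'|\mathbf V,A^k,\mathcal C)\ge0.$$
The inequality follows from (7) and (6), because $(A^k,\mathcal C)$ determines $\mathbf u_k(A^k)$. Thus $\delta_k$ is nonnegative and grows with the strength of the output. Also $\delta_K=0$, and
$$I(A_k;\mathbf V|A^{k-1},\mathcal C)=nI(U_k;V|U_{k-1})-\delta_{k-1}(V)+\delta_k(V).\tag{11}$$

For $V=Y_k$, the left side of (11) is at least $n(I_k-\epsilon)-o(n)$. Therefore
$$\delta_{k-1}(Y_{k-1})\le\delta_{k-1}(Y_k)\le\delta_k(Y_k)+n\epsilon+o(n).$$
By downward induction, $\delta_k(Y_k)\le(K-k)n\epsilon+o(n)$. For $V$ weaker than $Y_k$, (11) now gives
$$H(A_k|A^{k-1},\mathbf V,\mathcal C)\ge n\big[I_k-I(U_k;V|U_{k-1})\big]-Kn\epsilon-o(n).$$
For the other outputs we bound this entropy by zero. Summing over $k\le b$ gives
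$$H(A^b|\mathbf V_j,\mathcal C)\ge n\big(e(j,b)-K^2\epsilon\big)-o(n).$$

These bounds are averages over $\mathcal C$. By the law of large numbers, some finite list of codebooks has average cost and average entropies within $\epsilon$ of them. Use these codebooks one after another with independent strings, so that costs and entropies add. Repetition and padding give every large length. Rescaling $\epsilon$ completes the proof. ∎

### C. From layers to messages

We now regard one use of a layered code as one use of a new memoryless channel. Its input $A=(A_1,\dots,A_K)$ consists of independent uniform binary strings, and its cost is bounded. Its outputs are $Y_1,\dots,Y_K$ and finitely many wire-tapper observations. Put $\phi=\sum_kH(A^k|Y_k)$.

For an observation $Z$ and a nonnegative vector $\rho'$, call $(Z,\rho')$ *admissible* if, for every $b$,
$$\rho'(\mathcal M_{\le b})=0\qquad\text{or}\qquad\rho'(\mathcal M_{\le b})<H(A^b|Z)-\phi.$$

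**Lemma 3.** *Suppose that $(\mathrm{constant},\rho)$ is admissible. Fix finitely many admissible pairs $(Z,\rho')$ with $\rho'\le\rho$. There are codes for $N\to\infty$ uses, with messages of $\lfloor N\rho_m\rfloor$ bits, that have vanishing error probability and asymptotically no more than the cost of a uniform input. For each pair they satisfy $I(W';\mathbf Z)\to0$, where $W'$ consists of the first $\lfloor N\rho'_m\rfloor$ bits of each message $m$.*

*Proof.* Add $(\mathrm{constant},\rho)$ to the list of pairs and fix a small $\eta>0$. Let the input $\mathbf A$ be uniform over the $N$ uses. By Slepian-Wolf coding with linear maps [21], there is a linear function $F$ of $\mathbf A$, of at most $N(\phi+\eta)$ bits, such that each $\mathbf A^k$ can be recovered from $(\mathbf Y_k,F)$ with vanishing error. Define
$$W_m=G_m\mathbf A^{d(m)},$$
where the $G_m$ are independent uniformly random binary matrices with $\lfloor N\rho_m\rfloor$ rows.

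Fix a pair $(Z,\rho')$ and put $O=(\mathbf Z,F)$. Call $(\mathbf a,o)$ typical if
$$p(\mathbf a^b|o)\le\beta_b:=2^{-N(H(A^b|Z)-\phi-3\eta)}\qquad\text{for all } b.$$
The atypical set has exponentially small probability. Indeed, $p(\mathbf a^b|o)\le p(\mathbf a^b|\mathbf z)/p(f|\mathbf z)$. By the Chernoff bound, the numerator exceeds $2^{-N(H(A^b|Z)-\eta)}$ with exponentially small probability. The denominator is below $2^{-N(\phi+2\eta)}$ with probability at most $2^{-N\eta}$.

Fix $o$, and let $\mu$ be the restriction of $p(\cdot|o)$ to the typical inputs. Let $\mu_G$ be its image under the map to $W'$, and let $\bar\mu$ be the uniform measure of the same mass. Let $\ell_b$ be the number of bits of $W'$ of level at most $b$.

For two inputs, let $b(\mathbf a,\tilde{\mathbf a})$ be the largest $b$ with $\mathbf a^b=\tilde{\mathbf a}^b$. Their bits of level at most $b$ agree, and each other bit agrees independently with probability $1/2$. The Cauchy-Schwarz inequality therefore gives
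$$\mathrm E_G\|\mu_G-\bar\mu\|_1^2\le\sum_{\mathbf a,\tilde{\mathbf a}}\mu(\mathbf a)\mu(\tilde{\mathbf a})\big(2^{\ell_{b(\mathbf a,\tilde{\mathbf a})}}-1\big)\le\sum_{b:\ \ell_b>0}2^{\ell_b}\beta_b.$$
By admissibility, this is exponentially small if $\eta$ is small enough.

We can thus fix the matrices so that, for every pair, $W'$ is within exponentially small total variation $\tau$ of being uniform and independent of $O$. With $h$ the binary entropy function, continuity of entropy gives
$$I(W';O)\le\tau\ell_K+h(\tau)\to0.$$

Now consider the pair $(\mathrm{constant},\rho)$. Given $F$, the vector $W$ of all messages is uniform on a coset of a linear subspace. A proper subspace would give $\tau\ge1/2$. So $W$ is exactly uniform and independent of $F$.

The error probabilities, the leakages $I(W';\mathbf Z|F=f)$, and the expected positive excess of the cost per use over its mean all vanish on average over $f$. Fix an $f$ for which their sum vanishes. To send $w$, the encoder draws $\mathbf A$ uniformly from the inputs with $F=f$ and $W=w$. This reproduces the joint law conditioned on $F=f$. Receiver $k$ recovers $\mathbf A^k$, and from it $W^k$. ∎

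### D. Achievability

Suppose that (3) and (4) hold. Apply Lemma 2 independently on each subchannel, and let $A_k$ collect the $k$-th strings. Then
$$\phi\le KLn\epsilon,\qquad H(A^b|\mathbf V_t)\ge n\big(E(t,b)-L\epsilon\big).$$

For given $(S,t)$, define $\kappa_0=0$ and
$$\kappa_b=\min\big\{\kappa_{b-1}+R(S_{\le b})-R(S_{\le b-1}),\ E(t,b)\big\}.$$
Since $E(t,b)$ is nondecreasing in $b$, so is $\kappa_b$. Hence there are rates $0\le R'_m\le R_m$, zero outside $S$, with $R'(\mathcal M_{\le b})=\kappa_b\le E(t,b)$. Unrolling the recursion shows that $\kappa_K$ is the right side of (4).

Put $\epsilon'=(K+2)L\epsilon$, and let $\rho_m=n[R_m-\epsilon']^+$ and $\rho'_m=n[R'_m-\epsilon']^+$. All the resulting pairs are admissible. Lemma 3 gives codes whose rates and equivocations fall short of the required values by at most $M\epsilon'$. Letting $\epsilon\to0$ proves Theorem 1.

If (5) holds, then $R'=R$ on $S$, so Lemma 3 gives $I(W_S;\mathbf V_t)\to0$. Conversely, a vanishing leakage rate means $\Delta(S,t)=R(S)$, and (4) then becomes (5). This proves Corollary 1. ∎

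## IV. Fading Broadcast Channel

A terminal with gain $\gamma$ observes
$$V_\gamma=\sqrt\gamma\,X+N,\qquad N\sim\mathcal{CN}(0,1),$$
and the cost is $|X|^2$. A terminal that knows its fading coefficient can put its observation in this form. These outputs are degraded in the order of $\gamma$.

For receiver gains $s_1\le\dots\le s_K$, a wire-tapper gain $z$, and powers $Q_0\ge\dots\ge Q_K=0$, define
$$g_b(s,z,Q)=\sum_{k=1}^b\left[\log\frac{1+s_kQ_{k-1}}{1+s_kQ_k}-\log\frac{1+zQ_{k-1}}{1+zQ_k}\right]^+.$$
This is the value of $e(z,b)$ when $U_k$ is the sum of the first $k$ of $K$ independent Gaussian layers with powers $Q_{k-1}-Q_k$.

The next lemma shows that such layers are optimal. It uses the single-crossing property of the minimum mean-square error [20], which was applied to secrecy problems in [9].

**Lemma 4.** *For every chain (1) with $\mathrm E|X|^2\le Q_0<\infty$, there are $Q_0\ge Q_1\ge\dots\ge Q_K=0$ such that $e(z,b)\le g_b(s,z,Q)$ for all $z\ge0$ and all $b$.*

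*Proof.* Let $m_k(\gamma)$ be the minimum mean-square error in estimating $X$ from $(U_k,V_\gamma)$. By [19],
$$(\ln2)\,I(X;V_\gamma|U_k)=\int_0^\gamma m_k.$$
Both sides of the claim vanish if $z\ge s_b$. For $z<s_b$, identity (8) with $s_0=0$ reads
$$(\ln2)\,e(z,b)=\sum_{k=0}^{b-1}\int_{\max(z,s_k)}^{\max(z,s_{k+1})}m_k(\gamma)\,d\gamma-\int_z^{s_b}m_b(\gamma)\,d\gamma.\tag{12}$$

An observation with gain $\gamma+\theta$ is equivalent to two independent observations with gains $\gamma$ and $\theta$. Use the second to estimate linearly the error left by the first. This shows that
$$m_k(\gamma+\theta)\le \frac{m_k(\gamma)}{1+\theta m_k(\gamma)}.$$
Hence $m_k(\gamma)=q_k(\gamma)/(1+\gamma q_k(\gamma))$ for a nonincreasing function $q_k$ with values in $[0,Q_0]$. The Markov chain gives $m_{k+1}\le m_k$, and so $q_{k+1}\le q_k$. Also $q_K=0$.

Put $Q_k=q_k(s_k)$ for $k\ge1$. These numbers are nonincreasing. For every $k\ge0$ and $\gamma\ge s_k$, we have $m_k(\gamma)\le Q_k/(1+\gamma Q_k)$. For $k\ge1$ and $\gamma\le s_k$, the reverse inequality holds. So replacing each $m_k$ by $Q_k/(1+\gamma Q_k)$ can only increase (12). After this replacement, (12) equals $(\ln2)\,g_b(s,z,Q)$. ∎

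**Corollary 2.** *For parallel Gaussian channels, Theorem 1 and Corollary 1 hold with each $e_l$ replaced by the corresponding $g_b$. The union is over powers $Q_{l0}\ge\dots\ge Q_{lK}=0$ with $\sum_lQ_{l0}\le P$.*

### A. Coding over many fading blocks

Time is divided into blocks of $T$ symbols. Each block has a state $(\Gamma,z_1,\dots,z_D)$, and the states are independent and identically distributed. The source knows $\Gamma$ at the start of the block. This variable determines the receiver gains $s_1\le\dots\le s_K$, with $\mathrm E\log(1+s_K)<\infty$. It may carry any amount of information about the wire-tapper gains $z_1,\dots,z_D$.

A receiver may be listed among the wire-tappers. All terminals know all states. Equivocations are required for $t=1,\dots,D$, and we put $z_0=0$.

**Theorem 2.** *Let $\mathcal R$ be the closure of the set of tuples that satisfy (3) and (4) with*
$$E(t,b)=\mathrm E\,g_b(s,z_t,Q),$$
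*for some random powers $Q_0\ge\dots\ge Q_K=0$ with $\mathrm E\,Q_0\le P$ that are conditionally independent of the wire-tapper gains given $\Gamma$.*

1. *For every $T$, all achievable tuples lie in $\mathcal R$.*
2. *Every tuple in $\mathcal R$ is a limit of achievable tuples as $T\to\infty$.*
3. *If $\Gamma$ determines the wire-tapper gains, then $\mathcal R$ is achievable with $T=1$.*

**Remark 3.** Take one receiver and one message. Part 3 gives the formula of [1] when $D=1$, and the fading version of [5] for general $D$. Part 2 with $D=1$ and $\Gamma=s_1$ gives the formula of [4].

*Proof.* For part 1, condition on the values of $\Gamma$ in all blocks. The messages and inputs are then independent of the wire-tapper gains. Treat each symbol as a subchannel, and apply Lemmas 1 and 4. Neither the auxiliary variables nor the powers in those lemmas depend on the wire-tapper. We obtain powers $Q^{(i)}$, with $Q_0^{(i)}$ the conditional power of symbol $i$, such that
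$$H(W^b|\mathbf V_{\mathbf z})\le\sum_ig_b\big(s^{(i)},z^{(i)},Q^{(i)}\big)+\sum_kH(W^k|\mathbf Y_k)$$
for every gain sequence $\mathbf z$.

Now average over the states and over a uniformly chosen symbol $i$. The powers depend only on $i$ and the sequence of $\Gamma$'s, so they have the required conditional independence. Fano's inequality completes the argument as in Section III-A.

For part 2, generate $Q$ in each block from $\Gamma$ and a random seed known to all. Round $s$ and $Q$ down to the grid $\{0,1/j,\dots,j\}$, and call the result $\lambda=(\hat s,\hat Q)$ the label of the block. Round $z_t$ up to a grid point $\hat z_t$, with $\hat z_t=j$ if $z_t>j$.

For each label, take the code of Lemma 2 with length $T$ and Gaussian layers. Given the label, its equivocation of $A^b$ at wire-tapper $t$ is at least
$$T\big(\mathrm E[g_b(\hat s,\hat z_t,\hat Q)\mid\lambda]-\epsilon\big).$$
When $z_t>j$ the corresponding value of $g_b$ is zero, so these states need no bound.

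Choose integers $\nu_\lambda$ and $\nu$ with $\nu_\lambda/\nu$ slightly below the probability of $\lambda$. Let one use of the new channel in Lemma 3 consist of $\nu_\lambda$ such codewords for each $\lambda$, with the states included in the observations. Over $N\nu$ blocks, send the codewords of label $\lambda$ in the first $N\nu_\lambda$ blocks with that label, and stay silent in the rest.

The states in these blocks are independent, with their conditional laws given the labels. A shortage of blocks has vanishing probability, and leaving codewords unsent cannot increase the leakage. So Section III-D applies. The seeds can be fixed by averaging the error probabilities and leakages. Finally, $g_b$ is continuous and nonnegative, so Fatou's lemma removes the rounding as $j\to\infty$.

For part 3, include the $\hat z_t$ in the label. Each codeword of Lemma 2 can then be spread over single symbols that share a label. ∎

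### B. One fading block and no CSI at the source

Now the gains $s$ of the destination and $z$ of the wire-tapper are random, fixed for the whole codeword, and unknown to the source. Assume that $s$ has a density and a finite mean, and that $P>0$.

A *scheme* is a sequence of codes of power at most $P$, with a fixed finite set of messages whose rates converge. Its *secure rate* $\tau(s,z)$ is the largest $R(S)$ such that $W_S$ is decodable with vanishing error at gain $s$ and $\frac1nI(W_S;\mathbf V_z)\to0$. Let $C$ be the supremum of $\mathrm E\,\tau(s,z)$ over all schemes.

For a nonincreasing function $Q:[0,\infty)\to[0,P]$ and $z<s$, put
$$\Phi_Q(s,z)=\frac1{\ln2}\int_z^s\left[\frac{Q(\gamma)}{1+\gamma Q(\gamma)}-\frac{Q(s)}{1+\gamma Q(s)}\right]d\gamma.$$
For $z\ge s$, put $\Phi_Q(s,z)=0$.

**Theorem 3.** *The largest expected secure rate is*
$$C=\sup_Q\ \mathrm E\,\Phi_Q(s,z).$$
*Suppose that $s$ and $z$ are independent and exponential with means $\sigma_1$ and $\sigma_2$. Let $F(v)=1-e^{-v/\sigma_2}$ and*
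$$\psi(\gamma,q)=\int_0^\gamma\frac{F(v)}{F(\gamma)}\left(\frac{1+\gamma q}{1+vq}\right)^2dv.$$
*Then the supremum is attained by*
$$Q^*(\gamma)=\begin{cases}0,&\psi(\gamma,0)\ge\sigma_1,\\ P,&\psi(\gamma,P)\le\sigma_1,\\ \text{the root } q\text{ of }\psi(\gamma,q)=\sigma_1,&\text{otherwise.}\end{cases}$$

*Proof.* Fix a scheme. Each message has a threshold, the infimum of the gains at which it is decodable. Treat messages with infinite threshold as encoder randomness, and let $\theta_1<\dots<\theta_K$ be the other thresholds. Put $\theta_0=0$ and $\theta_{K+1}=\infty$.

Apply Section III-A and Lemma 4 with receiver gains $\theta_k+\eta$. The resulting powers lie in $[0,P]$ and do not depend on $z$. Pass to convergent subsequences, first as $n\to\infty$ and then as $\eta\to0$. If $\theta_b<s<\theta_{b+1}$, every set decodable at gain $s$ consists of messages of level at most $b$. Hence
$$\tau(s,z)\le g_b(\theta,z,Q).$$
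By (12), the right side equals $\Phi_Q(s,z)$ for the step function with value $Q_k$ on $[\theta_k,\theta_{k+1})$. The thresholds have probability zero, so the converse follows.

For achievability, fix $Q$. By continuity we may assume $Q(0)<P$. Take $K=j^2$ receivers with gains $\theta_k=k/j$, and put $Q_k=Q(\theta_k)$ for $0\le k<K$. Split the rate $g_k(\theta,0,Q)-g_{k-1}(\theta,0,Q)$ into many equal messages of level $k$.

For each $b$ and each grid gain $\hat z$, form a set $S$ as follows. From each level $k\le b$, take as many messages as fit in the rate $g_k(\theta,\hat z,Q)-g_{k-1}(\theta,\hat z,Q)$. These pairs $(S,\hat z)$ satisfy (5), and $R(S)$ is arbitrarily close to $g_b(\theta,\hat z,Q)$. By Corollary 1, one scheme serves them all.

Round $s$ down and $z$ up to the grid. As $j\to\infty$, the rate obtained tends to $\Phi_Q(s,z)$ whenever $Q$ is continuous at $s$. This holds almost surely, and Fatou's lemma gives $C\ge\mathrm E\,\Phi_Q$.

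In the exponential case, Fubini's theorem gives
$$(\ln2)\,\mathrm E\,\Phi_Q=\int_0^\infty\frac{e^{-\gamma/\sigma_1}}{\sigma_1}\left[\frac{\sigma_1F(\gamma)Q(\gamma)}{1+\gamma Q(\gamma)}-\int_0^\gamma\frac{F(v)Q(\gamma)}{1+vQ(\gamma)}\,dv\right]d\gamma.$$
The derivative of the bracket in $q=Q(\gamma)$ has the sign of $\sigma_1-\psi(\gamma,q)$. Since $\psi$ increases in $q$, the bracket is maximized by $Q^*(\gamma)$.

It remains to check that $Q^*$ is nonincreasing. Substituting $v=\gamma x$ gives
$$\psi(\gamma,q)=\gamma\int_0^1\frac{F(\gamma x)}{F(\gamma)}\left(\frac{1+\gamma q}{1+\gamma xq}\right)^2dx.$$
The first ratio increases in $\gamma$ because $vF'(v)/F(v)$ is decreasing. The second is nondecreasing in $\gamma$ because $x\le1$. Thus $\psi$ increases in $\gamma$, and $Q^*$ is nonincreasing. ∎

## V. Examples

*Secrecy outside a bounded range.* Take one degraded channel and one message $W_k$ for each receiver $k$. Require that receiver $a$ learn nothing about $(W_{a+w},\dots,W_K)$. By Corollary 1, the region is given by (3) together with
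$$\sum_{k=a+w}^bR_k\le\sum_{k=a+1}^bI(U_k;Y_k|U_{k-1})-I(U_b;Y_a|U_a),\qquad a\ge1,\quad a+w\le b\le K.$$
The cases $w=1$ and $w=2$ are the problems solved in [11] and [12]. The same formula holds for every $w$, and $w$ may depend on $a$.

*Sharing several secrets.* Let participants observe one Gaussian transmission through independent noises. A coalition is equivalent to a terminal whose gain is the sum of its members' gains. Assign each secret to the weakest coalition that must recover it. Corollary 2 then gives the rate region for any number of secrets, each with its own qualified and forbidden coalitions. The multi-secret result of [11] concerns a layered access structure.

*Rayleigh fading.* For $\sigma_1=\sigma_2=1$, the equation $\psi(\gamma,0)=1$ becomes $\gamma=2(1-e^{-\gamma})$, with positive root $\gamma\approx1.594$. Whatever the power, the optimal allocation has no layer that requires a larger gain.

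*Receivers whose order varies.* The ordering of the receivers is needed for separate layering to be optimal. Consider three binary-input subchannels:

- The first reaches receiver A without noise and receiver B with erasure probability $1/2$. No wire-tapper hears it.
- The second is noiseless, and only A and wire-tapper 1 hear it.
- The third is noiseless, and only B and wire-tapper 2 hear it.

Both messages must be hidden from each wire-tapper. Layers decoded separately on each subchannel give $R_B\le\frac12I(U;X)$ and $R_A\le\frac12I(U;X)+H(X|U)$. Hence $R_A+R_B\le1$.

Yet $(R_A,R_B)=(1,\frac12)$ is achievable. Send uniform bits $\mathbf X$ on the first subchannel and $W_A\oplus\mathbf X$ on the second. Write $\mathbf X$ in a linear basis as a syndrome of rate slightly above $1/2$, which lets B fill its erasures, and a complementary part. On the third subchannel, send the syndrome and the sum of $W_B$ with the complementary part. Each wire-tapper sees uniform bits that are independent of both messages.

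## VI. Conclusions

For ordered receivers on parallel degraded channels, the bounds (3) and (4) describe every achievable combination of rates and equivocations. Superposition on each subchannel, followed by hashing across layers and subchannels, is optimal for all secrecy requirements of this kind. On fading channels the problem reduces to a choice of layer powers.

Two cases are not settled here. One is receivers whose order changes with the fading state, where the last example shows that separate layering can fail. The other is short coherence blocks with unknown wire-tapper gains, for which Theorem 2 gives only an outer bound.

## References

[1] Y. Liang and H. V. Poor, "Secure communication over fading channels," arXiv:0708.2733, 2007.

[2] A. D. Wyner, "The wire-tap channel," *Bell Syst. Tech. J.*, vol. 54, 1975.

[3] I. Csiszár and J. Körner, "Broadcast channels with confidential messages," *IEEE Trans. Inf. Theory*, vol. 24, 1978.

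[4] P. K. Gopala, L. Lai and H. El Gamal, "On the secrecy capacity of fading channels," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[5] T. Liu, V. Prabhakaran and S. Vishwanath, "The secrecy capacity of a class of parallel Gaussian compound wiretap channels," *Proc. IEEE ISIT*, 2008.

[6] H. D. Ly, T. Liu and Y. Blankenship, "Security embedding codes," *IEEE Trans. Inf. Forensics Security*, vol. 7, 2012.

[7] D. Kobayashi, H. Yamamoto and T. Ogawa, "Secure multiplex coding attaining channel capacity in wiretap channels," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[8] E. Ekrem and S. Ulukus, "Secrecy capacity of a class of broadcast channels with an eavesdropper," *EURASIP J. Wireless Commun. Netw.*, 2009.

[9] E. Ekrem and S. Ulukus, "The secrecy capacity region of the Gaussian MIMO multi-receiver wiretap channel," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[10] A. S. Mansour, R. F. Schaefer and H. Boche, "On the individual secrecy capacity regions of the general, degraded, and Gaussian multi-receiver wiretap broadcast channel," *IEEE Trans. Inf. Forensics Security*, vol. 11, 2016.

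[11] S. Zou, Y. Liang, L. Lai and S. Shamai, "An information theoretic approach to secret sharing," *IEEE Trans. Inf. Theory*, vol. 61, 2015.

[12] S. Zou, Y. Liang, L. Lai, H. V. Poor and S. Shamai, "Degraded broadcast channel with secrecy outside a bounded range," *IEEE Trans. Inf. Theory*, vol. 64, 2018.

[13] Y. Liang, L. Lai, H. V. Poor and S. Shamai, "A broadcast approach for fading wiretap channels," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[14] X. Tang, R. Liu, P. Spasojević and H. V. Poor, "Secret-key sharing based on layered broadcast coding over fading channels," *Proc. IEEE ISIT*, 2009.

[15] C. Leroy, T. Arbi, B. Geller and O. Rioul, "On the optimum secrecy outage probability and ergodic secrecy rate over wireless channels," arXiv:2604.22587, 2026.

[16] P. P. Bergmans, "Random coding theorem for broadcast channels with degraded components," *IEEE Trans. Inf. Theory*, vol. 19, 1973.

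[17] C. H. Bennett, G. Brassard, C. Crépeau and U. M. Maurer, "Generalized privacy amplification," *IEEE Trans. Inf. Theory*, vol. 41, 1995.

[18] M. H. Yassaee, M. R. Aref and A. Gohari, "Achievability proof via output statistics of random binning," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[19] D. Guo, S. Shamai and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[20] D. Guo, Y. Wu, S. Shamai and S. Verdú, "Estimation in Gaussian noise: Properties of the minimum mean-square error," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[21] I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed., Cambridge University Press, 2011.
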